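# Convergence of Iterative Waterfilling for Fading MIMO Channels: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the design of the input covariance of a fading MIMO channel when the transmitter knows only the channel statistics. The standard method maximizes the deterministic equivalent of the ergodic mutual information by iterative waterfilling. Its limit is known to be optimal whenever it exists, but its convergence has remained open since the method was introduced. We settle the question. The answer depends on a load $\beta$, the ratio of transmit dimensions to effective receive dimensions. If $\beta\le1$, the algorithm converges from every starting point at every signal-to-noise ratio. For zero-mean channels, each iteration multiplies the optimality gap by at most $\beta$. The threshold is exact: for every pair of array sizes with more transmit than receive antennas, there is a Rayleigh channel on which the algorithm oscillates forever.

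We then give a modified algorithm, with one waterfilling per iteration and no inner loop, that converges geometrically on all the zero-mean channels of the model, whatever the load.

## I. Introduction

The fading MIMO channel with statistical information at the transmitter describes links in which the receiver tracks the channel, but feedback is too slow for the transmitter to do so. Its ergodic capacity is the maximum of $\mathbb E\log\det(I+HQH^H)$ over the admissible input covariances $Q$ [2]. With antenna correlation or a line of sight, the maximizer has in general no closed form, and direct optimization needs Monte Carlo averaging at every step [3].

A widely used alternative replaces the expectation by its large-system *deterministic equivalent*. The resulting problem is solved by alternating two operations: computing an equivalent channel gain for the current covariance, and waterfilling over that gain. The scheme appears in Wen, Ting and Chen [4]. It was analyzed by Dumont, Hachem, Lasaulce, Loubaton and Najim for Rician channels [5], by Dupuy and Loubaton for frequency-selective channels [6], and by Couillet, Debbah and Silverstein for multiple access channels [7]. It is presented in the monograph [8] and remains in use [9].

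The papers [5]–[7] prove a conditional result: *if* the iteration converges, its limit is optimal. Convergence itself is supported there by simulations and left open. To the best of our knowledge, neither a proof nor a counterexample has appeared since.

The difficulty is that the algorithm is not a coordinate ascent, unlike iterative waterfilling for known multiple access channels [10]. The equivalent gain depends on the whole covariance through an implicit nonlinear system. A change of covariance therefore changes the noise over which it was waterfilled, and the objective can decrease.

Scutari, Palomar and Barbarossa [1] studied competing links with known channels. They showed that MIMO waterfilling is a Frobenius projection, so that an iteration splits into a nonexpansive map and an interference map. Our iteration splits similarly, with the fading as the source of interference, and their result gives the continuity of its waterfilling step. We measure the interference map in a log-determinant divergence, where its modulus is the load $\beta$. This yields three results.

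1. If $\beta\le1$, the algorithm increases the objective at every step and converges globally (Theorem 1).
2. No larger threshold is valid, and unconditional convergence is false in the models of [5], [6] and [7] (Theorem 2). With an uncorrelated receiver, convergence on all channels holds if and only if there are at least as many receive as transmit antennas.
3. For zero-mean channels, a single-loop variant converges geometrically at every load (Theorem 3).

Section II states the model and the algorithm. Section III establishes the properties of the two maps. Sections IV and V prove the two sides of the threshold, and Section VI presents the modified algorithm. Examples and conclusions follow in Sections VII and VIII.

## II. System Model and Problem Formulation

Logarithms are natural. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $X^+$ for the positive part of a Hermitian matrix.

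### A. System Model

Consider $t$ transmit antennas, $r$ receive antennas, white noise of unit variance, and the channel
$$H=A+\sum_{l=1}^L R_l^{1/2}Z_lT_l^{1/2}.$$
The matrix $A$ is deterministic, and the $Z_l$ are independent with i.i.d. $\mathcal{CN}(0,1)$ entries. The correlation matrices $R_l,T_l$ are nonzero and positive semidefinite, with $\sum_lT_l\succ0$. They define the mutually adjoint maps
$$\eta(X)=\sum_l\operatorname{Tr}(T_lX)R_l,\qquad \tilde\eta(Y)=\sum_l\operatorname{Tr}(R_lY)T_l .$$
The transmit antennas are divided among $K$ users with powers $P_u>0$. The admissible set $\mathscr Q$ consists of the block-diagonal matrices $Q\succeq0$ whose $u$-th block has trace $P_u$.

We treat two classes of channels.

- **Class Z (zero mean):** $A=0$ and every $T_l$ is block diagonal. This contains the models of [6] and [7].
- **Class S (separable Rician):** $K=L=1$, with $R=R_1\succ0$, $T=T_1\succ0$ and arbitrary $A$. This is the model of [5].

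### B. The Iterative Waterfilling Algorithm

For $G\succ0$ put
$$\ell(Q,G)=\log\det(I+QG),\qquad \Theta(Q,G)=Q^{1/2}(I+Q^{1/2}GQ^{1/2})^{-1}Q^{1/2}.$$
The function $\ell$ is concave in $G$ with gradient $\Theta$, and strictly concave in $Q$. Given $Q\in\mathscr Q$, the *canonical equations* in the unknowns $\Psi\succ0$ and $\Phi\succeq0$ are
$$\begin{aligned}\Sigma&=I+\eta(\Phi),& G&=\tilde\eta(\Psi)+A^H\Sigma^{-1}A,\\ \Phi&=\Theta(Q,G),& \Psi&=\Sigma^{-1}-\Sigma^{-1}A\Phi A^H\Sigma^{-1}.\end{aligned}\tag{1}$$
Up to normalization, the scalar unknowns of [5]–[7] are $\operatorname{Tr}R_l\Psi$ and $\operatorname{Tr}T_l\Phi$. The deterministic equivalent of the mutual information is
$$f(Q)=\log\det\Sigma+\ell(Q,G)-\operatorname{Tr}[\eta(\Phi)\Psi].\tag{2}$$
Write $\Psi(Q)$ and $G(Q)$ for the solution of (1), and $C=\max_{\mathscr Q}f$. For block-diagonal $G\succ0$, let $\mathrm{WF}(G)$ be the maximizer of $\ell(\cdot,G)$ over $\mathscr Q$. Define $\mathcal J(Q)=\mathrm{WF}(G(Q))$.

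> **Algorithm 1: Iterative waterfilling [4]–[7].** Choose $Q_0\in\mathscr Q$, usually the uniform allocation. For $k=0,1,\dots$, solve (1) for $Q_k$ and set $Q_{k+1}=\mathcal J(Q_k)$.

**Fact 1.** *In both classes, (a) system (1) has exactly one solution for each $Q\in\mathscr Q$, and (b) $f$ has a unique maximizer $Q^\star$, which is the only fixed point of $\mathcal J$.*

For class S this is in [5], where $f$ is shown to be strictly concave and to have the same gradient at $Q$ as $\ell(\cdot,G(Q))$. For class Z we reprove it in Proposition 1.

By the matrix inversion lemma, the last equation of (1) gives $\Psi^{-1}=\Sigma+A\Theta(Q,\tilde\eta(\Psi))A^H$. Hence
$$0\preceq\Phi\preceq Q,\qquad I\preceq\Psi^{-1}\preceq I+\eta(Q)+AQA^H.\tag{3}$$
These bounds and Fact 1(a) show, by compactness, that the solution depends continuously on $Q$ and on the channel parameters.

*Remark 1 – Related works.* General methods of concave programming can maximize $f$, at the price of solving (1) for each evaluation. They say nothing about Algorithm 1. For known channels, simultaneous waterfilling by several users can oscillate, and averaging is the classical remedy [11]. The oscillation found below occurs with a single user and is caused by fading alone.

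## III. Contraction Properties of the Two Mappings

### A. Matrix Inequalities

We use three standard results [12], [13].

- **Klein's inequality.** Let $\varphi$ be convex and differentiable on an interval containing the spectra of the Hermitian matrices $X,Y$. Then
$$D_\varphi(X,Y):=\operatorname{Tr}[\varphi(X)-\varphi(Y)-\varphi'(Y)(X-Y)]\ge0.$$
For strictly convex $\varphi$, equality holds only if $X=Y$.
- **Operator Jensen inequality.** If $\mathcal E$ is unital and completely positive and $Y\succ0$, then $\log\mathcal E(Y)\succeq\mathcal E(\log Y)$.
- **Golden–Thompson inequality.** For Hermitian $X,Y$, $\operatorname{Tr}e^Xe^Y\ge\operatorname{Tr}e^{X+Y}$.

Put $b(w)=w-1-\log w\ge0$. The log-determinant divergence is
$$D(X,Y):=D_{-\log}(X,Y)=\operatorname{Tr}b(Y^{-1/2}XY^{-1/2}).$$
For $v>-1$ we have
$$b(1+v)=v^2\int_0^1\frac{u\,du}{1+uv},\qquad b\Big(\frac1{1+v}\Big)=v^2\int_0^1\frac{u\,du}{(1+uv)^2}.\tag{4}$$

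**Lemma 1.** *Let $S\succeq0$, $W\succ0$ and $X=I-(I+S)^{-1}$. Then*
$$\log\det(I+SW)\ge\log\det(I+S)+\operatorname{Tr}(X\log W).$$

*Proof.* We have $\det(I+SW)=\det(I+S)\det(I-X+X^{1/2}WX^{1/2})$. The last matrix is the image of $\operatorname{diag}(W,I)$ under the compression by the isometry with blocks $X^{1/2}$ and $(I-X)^{1/2}$. Apply the operator Jensen inequality and take traces. ∎

### B. Waterfilling as a Projector

Applied to each block, Proposition 1 of [1] states that $\mathrm{WF}(G)$ is the Frobenius projection of $-G^{-1}$ onto $\mathscr Q$:
$$\mathrm{WF}(G)=[-G^{-1}]_{\mathscr Q}=(M-G^{-1})^+,\qquad M=\operatorname{diag}(\mu_1I,\dots,\mu_KI)\succ0,\tag{5}$$
where the $\mu_u$ are the water levels.

**Lemma 2 (Properties of the projector).** *Let $G,G'\succ0$ be block diagonal and let $\bar Q=\mathrm{WF}(G)$. For every $Q\in\mathscr Q$:*

*(a)* $\|\mathrm{WF}(G')-\mathrm{WF}(G)\|_F\le\|G'^{-1}-G^{-1}\|_F$;

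*(b)* $\operatorname{Tr}[(\bar Q+G^{-1})^{-1}(\bar Q-Q)]\ge0$;

*(c)* $\ell(Q,G')\le\ell(\bar Q,G)+\operatorname{Tr}[\Theta(\bar Q,G)(G'-G)]+D(G',G)$.

*Proof.* Part (a) is the nonexpansiveness of a projection onto a convex set.

By (5), $\bar Q+G^{-1}=M+\Lambda$, where $\Lambda\succeq0$ commutes with $M$ and $\Lambda\bar Q=0$. Thus $(\bar Q+G^{-1})^{-1}\preceq M^{-1}$, with equality on the range of $\bar Q$. Since $\operatorname{Tr}M^{-1}Q=\sum_uP_u/\mu_u$ is constant on $\mathscr Q$, (b) follows.

The same optimality conditions show that $(M-G'^{-1})^+$ maximizes $\ell(Q,G')-\operatorname{Tr}M^{-1}Q$ over all block-diagonal $Q\succeq0$. The maximum is $\operatorname{Tr}\psi(MG')$, where $\psi(g)=\log g+1/g-1$ for $g\ge1$ and $\psi(g)=0$ for $g<1$. Therefore, on $\mathscr Q$,
$$\ell(Q,G')\le\sum_uP_u/\mu_u+\operatorname{Tr}\psi(MG'),$$
with equality at $(Q,G')=(\bar Q,G)$. The function $-\log g-\psi(g)$ is continuously differentiable. Its second derivative is $g^{-2}$ for $g<1$ and $2(g-1)g^{-3}$ for $g>1$, so it is convex. Klein's inequality gives $D_\psi(MG',MG)\le D(MG',MG)=D(G',G)$. Finally, $M\psi'(MG)=\Theta(\bar Q,G)$ by (5), which proves (c). ∎

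By (a), the map $\mathcal J$ is continuous in $Q$ and in the channel parameters.

### C. The Equivalent Gain of a Zero-Mean Channel

Fix $\Psi\succ0$, let $G=\tilde\eta(\Psi)$, and define
$$\mathcal E(Y)=G^{-1/2}\tilde\eta(\Psi^{1/2}Y\Psi^{1/2})G^{-1/2}.$$
This map is unital and completely positive. Its adjoint is $\mathcal E^*(X)=\Psi^{1/2}\eta(G^{-1/2}XG^{-1/2})\Psi^{1/2}$. Put
$$\beta(\Psi)=\|\mathcal E^*(I)\|=\|\Psi^{1/2}\eta(G^{-1})\Psi^{1/2}\|.$$
Since $\operatorname{Tr}\mathcal E^*(I)=t$, we have $t/r\le\beta(\Psi)\le t$.

**Lemma 3 (Modulus of the gain mapping).**

*(a) For all $\Psi,\Psi'\succ0$,* $\;D(\tilde\eta(\Psi'),\tilde\eta(\Psi))\le\beta(\Psi)\,D(\Psi',\Psi)$.

*(b) Suppose $c_lR_0\preceq R_l\preceq\kappa c_lR_0$ for all $l$, with some $R_0\succeq0$, $c_l>0$ and $\kappa\ge1$. If $\Psi^{-1}=I+\sum_ls_lR_l$ with all $s_l\ge0$, then $\beta(\Psi)\le\kappa^2t\|R_0\|/\operatorname{Tr}R_0$.*

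*Proof.* (a) With $Y=\Psi^{-1/2}\Psi'\Psi^{-1/2}$, the left side equals $\operatorname{Tr}b(\mathcal E(Y))$. By the operator Jensen inequality it is at most $\operatorname{Tr}[\mathcal E^*(I)b(Y)]\le\beta(\Psi)\operatorname{Tr}b(Y)$.

(b) The matrix $\bar R=\eta(G^{-1})$ lies between $\bar cR_0$ and $\kappa\bar cR_0$ for some $\bar c>0$. Also $\Psi_0/\kappa\preceq\Psi\preceq\Psi_0$, where $\Psi_0=(I+sR_0)^{-1}$ and $s=\sum_ls_lc_l$. Hence
$$\beta(\Psi)\le\kappa\bar c\,\|R_0\Psi_0\|,\qquad t=\operatorname{Tr}\bar R\Psi\ge(\bar c/\kappa)\operatorname{Tr}R_0\Psi_0 .$$
The function $x/(1+sx)$ is increasing and its ratio to $x$ is nonincreasing. So $\|R_0\Psi_0\|/\operatorname{Tr}R_0\Psi_0\le\|R_0\|/\operatorname{Tr}R_0$, and the bound follows. ∎

For class Z define
$$V(Q,\Psi)=\ell(Q,\tilde\eta(\Psi))+\operatorname{Tr}b(\Psi).$$
Stationary formulas of this type underlie [5]–[7], and related minimum formulas occur in free probability [14]. We need the following quantitative version.

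**Proposition 1.** *Consider class Z. Given $Q\in\mathscr Q$ and $\Psi,\Psi'\succ0$, put $\Phi=\Theta(Q,\tilde\eta(\Psi))$ and*
$$E=\Psi^{1/2}(I+\eta(\Phi))\Psi^{1/2}-I,\qquad Y=\Psi^{-1/2}\Psi'\Psi^{-1/2}.\tag{6}$$
*Then*
$$V(Q,\Psi')-V(Q,\Psi)\ge\operatorname{Tr}[\Psi\,b(Y)]+\operatorname{Tr}(E\log Y).\tag{7}$$
*Moreover, Fact 1 holds, $f(Q)=\min_{\Psi\succ0}V(Q,\Psi)$, and $C-f(Q)\ge\alpha\|Q-Q^\star\|_F^2$ on $\mathscr Q$ for some $\alpha>0$.*

*Proof.* Let $G=\tilde\eta(\Psi)$, and apply Lemma 1 with $S=G^{1/2}QG^{1/2}$ and $W=\mathcal E(Y)$. Here $X=G^{1/2}\Phi G^{1/2}$, so $\mathcal E^*(X)=E+I-\Psi$. With the operator Jensen inequality we obtain
$$\ell(Q,\tilde\eta(\Psi'))-\ell(Q,G)\ge\operatorname{Tr}[X\log\mathcal E(Y)]\ge\operatorname{Tr}[(E+I-\Psi)\log Y].$$
Adding $\operatorname{Tr}b(\Psi')-\operatorname{Tr}b(\Psi)=\operatorname{Tr}[\Psi(Y-I)]-\operatorname{Tr}\log Y$ gives (7).

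Since $V(Q,\Psi)\ge\operatorname{Tr}b(\Psi)$, the function $V(Q,\cdot)$ attains its minimum. Its stationarity condition is $E=0$, which is (1). By (7), every stationary point is a strict global minimizer. So the solution is unique, and substituting it in (2) gives $f=\min_\Psi V$.

By Brouwer's theorem, $\mathcal J$ has a fixed point $Q^\star$. Let $\Psi^\star=\Psi(Q^\star)$. The function $V(\cdot,\Psi^\star)$ is strongly concave on $\mathscr Q$ and is maximized at $Q^\star$. Hence
$$f(Q)\le V(Q,\Psi^\star)\le f(Q^\star)-\alpha\|Q-Q^\star\|_F^2 .$$
This applies to any fixed point, so the fixed point is unique and is the maximizer. ∎

## IV. Global Convergence of Iterative Waterfilling

**Definition 1.** The *load* of the channel is
$$\beta=\max_{Q\in\mathscr Q}\beta(\Psi(Q))\quad\text{in class Z},\qquad \beta=\frac{t\,\|R\|^2}{\operatorname{Tr}R^2}\quad\text{in class S}.$$
For a channel in both classes, either value may be used. If the receive correlations are multiples of the identity, both equal $t/r$.

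We first bound the change of $f$ by an expression in which the channel enters only through $G(Q)$, the load, and one unknown matrix.

**Proposition 2.** *Let $Q,Q'\in\mathscr Q$ and $G=G(Q)$. Put $S=G^{1/2}QG^{1/2}$, $S'=G^{1/2}Q'G^{1/2}$ and $F=(I+S)^{-1}$. There is a matrix $W\succ0$ such that $f(Q')-f(Q)\ge\Gamma(W)$, where*
$$\Gamma(W)=\frac{\operatorname{Tr}b(W)}\beta+\log\det(I+S'W)-\log\det(I+S)-\operatorname{Tr}[(I-F)(W-I)].$$

*Proof.* Primes denote the solution of (1) for $Q'$. Note that $I-F=G^{1/2}\Phi G^{1/2}$. It suffices to find $\tilde G\succ0$ and $d\ge D(\tilde G,G)/\beta$ with
$$f(Q')-f(Q)\ge d+\ell(Q',\tilde G)-\ell(Q,G)-\operatorname{Tr}[\Phi(\tilde G-G)],\tag{8}$$
since we can then take $W=G^{-1/2}\tilde GG^{-1/2}$.

*Class Z.* Take $\tilde G=G'$ and $d=D(\Psi',\Psi)$. Since $I-\Psi^{-1}=-\eta(\Phi)$,
$$\operatorname{Tr}b(\Psi')-\operatorname{Tr}b(\Psi)=d-\operatorname{Tr}[\Phi(G'-G)].$$
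So (8) holds with equality, and Lemma 3(a) gives the bound on $d$.

*Class S.* Work in an eigenbasis $e_1,\dots,e_r$ of $R$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_r$. Put $s=\operatorname{Tr}T\Phi$, $\sigma_i=1+s\lambda_i$ and $\alpha_i=(A\Phi A^H)_{ii}$. By (1), $\Psi_{ii}=(1-\alpha_i/\sigma_i)/\sigma_i$. By (2),
$$f(Q)=h+\ell(Q,G)-\operatorname{Tr}\Phi G,\qquad h=\sum_i\Big(\log\sigma_i+\frac{\alpha_i}{\sigma_i}\Big).\tag{9}$$
Define
$$G_i=\lambda_i\Psi_{ii}T+\frac{A^He_ie_i^HA}{\sigma_i}\succeq0,\qquad w_i=\frac{\sigma_i}{\sigma_i'},\qquad\tilde G=\sum_iw_iG_i,\qquad d=\sum_ib(w_i).$$
Then $\sum_iG_i=G$, so $\tilde G\succ0$. Furthermore,
$$w_i\operatorname{Tr}[G_i(\Phi'-\Phi)]=w_i\Big[\Psi_{ii}(\sigma_i'-\sigma_i)+\frac{\alpha_i'-\alpha_i}{\sigma_i}\Big]=1-w_i+\frac{\alpha_i'}{\sigma_i'}-\frac{\alpha_i}{\sigma_i}.$$
Adding $b(w_i)$ and summing over $i$ gives
$$h'-h=d+\operatorname{Tr}[\tilde G(\Phi'-\Phi)].$$
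Concavity of $\ell(Q',\cdot)$ gives
$$\ell(Q',G')-\operatorname{Tr}\Phi'G'\ge\ell(Q',\tilde G)-\operatorname{Tr}\Phi'\tilde G .$$
Inserting these two relations in (9) proves (8).

It remains to bound $d$. The number $w_i=(1+s\lambda_i)/(1+s'\lambda_i)$ is monotone in $\lambda_i$, so all $w_i$ lie between $1$ and $w_1$. The eigenvalues of $G^{-1/2}\tilde GG^{-1/2}$ lie in the same interval, whence $D(\tilde G,G)\le t\,b(w_1)$.

Let $\theta_i=\lambda_i/\lambda_1$. If $s\ge s'$, then $w_i-1\ge\theta_i(w_1-1)\ge0$. If $s<s'$, then $w_i^{-1}-1\ge\theta_i(w_1^{-1}-1)\ge0$. On $v>0$, both functions in (4) are increasing, and their ratios to $v^2$ are decreasing. In either case, therefore, $b(w_i)\ge\theta_i^2b(w_1)$. Summing over $i$ gives $d\ge t\,b(w_1)/\beta\ge D(\tilde G,G)/\beta$. ∎

The next lemma eliminates $W$. No commutativity among $S$, $S'$ and $W$ is assumed.

**Lemma 4.** *Let $0<\beta\le1$ and $\nu=1/\beta-1$. The function*
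$$\varphi(x)=-\beta\log x-(\nu+x)\log(\nu+x)$$
*is strictly convex on $(0,1]$. Put $F'=(I+S')^{-1}$ and $\Delta=\log\det(I+S')-\log\det(I+S)$. For every $W\succ0$,*
$$\Gamma(W)\ge(1-\beta)\Delta+\beta\operatorname{Tr}[F'(S'-S)]+D_\varphi(F',F).\tag{10}$$

*Proof.* We have $\varphi''(x)=\beta\,[x^{-2}-(1-\beta+\beta x)^{-1}]$, which is positive for $0<x<1$.

Put $B=\nu I+F$ and $B'=\nu I+F'$. Applying Lemma 1 to $\log\det(I+S'W)$ and collecting terms,
$$\Gamma(W)-\Delta\ge\operatorname{Tr}[B(W-I)]-\operatorname{Tr}(B'\log W).$$
We now use the argument behind the variational formulas for quantum relative entropy [15]. The Golden–Thompson inequality, followed by Klein's inequality for the exponential, gives
$$\operatorname{Tr}BW\ge\operatorname{Tr}e^{\log B+\log W}\ge\operatorname{Tr}B'+\operatorname{Tr}[B'(\log B+\log W-\log B')].$$
Consequently
$$\Gamma(W)-\Delta\ge-\operatorname{Tr}[B'(\log B'-\log B)-B'+B]=D_\varphi(F',F)-\beta D(F',F).$$
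The last equality holds because the trace is the divergence of $F'$ from $F$ generated by $(\nu+x)\log(\nu+x)$. Finally,
$$D(F',F)=\operatorname{Tr}(F'F^{-1}-I)+\Delta=\Delta-\operatorname{Tr}[F'(S'-S)],$$
which yields (10). ∎

**Theorem 1.** *Consider a channel of class Z or S, and suppose that*
$$\beta\le1.\tag{C1}$$
*Then $f(\mathcal J(Q))>f(Q)$ for every $Q\ne Q^\star$, and Algorithm 1 converges to $Q^\star$ from every $Q_0\in\mathscr Q$. In class Z, moreover,*
$$C-f(Q_k)\le\beta^k\,(C-f(Q_0)).\tag{11}$$

*Proof.* Apply Proposition 2 and Lemma 4 with $Q'=\mathcal J(Q)$, and examine the three terms of (10).

- The first is nonnegative, because $\Delta=\ell(Q',G)-\ell(Q,G)$ and $Q'$ maximizes $\ell(\cdot,G)$.
- The second is nonnegative by Lemma 2(b), because $\operatorname{Tr}[F'(S'-S)]=\operatorname{Tr}[(Q'+G^{-1})^{-1}(Q'-Q)]$.
- The third is positive unless $Q'=Q$, by Klein's inequality.

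By Fact 1(b), $f$ therefore increases strictly away from $Q^\star$.

The sequence $f(Q_k)$ is nondecreasing and bounded, so it converges. By continuity, every limit point $\bar Q$ of the iterates satisfies $f(\mathcal J(\bar Q))=f(\bar Q)$, and hence equals $Q^\star$. Since $\mathscr Q$ is compact, $Q_k\to Q^\star$.

In class Z, Proposition 1 gives
$$C\le V(Q^\star,\Psi(Q))\le V(Q',\Psi(Q))=f(Q)+\Delta .$$
Thus $f(Q')-f(Q)\ge(1-\beta)\Delta\ge(1-\beta)(C-f(Q))$, which proves (11). ∎

Lemma 3(b) and Definition 1 turn (C1) into conditions that can be checked before running the algorithm.

**Corollary 1.** *Algorithm 1 converges globally if*
$$\kappa^2t\le\operatorname{Tr}R_0/\|R_0\|\quad\text{in class Z},\tag{C2}$$
*with $R_0$ and $\kappa$ as in Lemma 3(b), or if*
$$t\le\operatorname{Tr}R^2/\|R\|^2\quad\text{in class S}.\tag{C3}$$

*Remark 2 – Physical interpretation.* The right sides of (C2) and (C3) count effective receive antennas. Neither condition involves the powers, the transmit correlations or the line of sight. For a zero-mean uplink with an uncorrelated receive array and $t<r$ antennas in total, each simultaneous update of all users multiplies the gap by at most $t/r$.

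## V. Failure of Convergence Above the Threshold

We now show that (C1) cannot be relaxed. The channels used belong to both classes, and hence to each of the models in [5]–[7].

**Theorem 2.** *Let $t>r\ge1$ and $c=t/r$. Choose*
$$a\ge\frac{2c(4c+1)}{c-1},\qquad g\ge4a+2,$$
*and consider the single-user channel with power $P_1=t$ and*
$$L=1,\quad A=0,\quad R=I,\quad T=\frac gt\operatorname{diag}(aI_r,\,I_{t-r}).$$
*Started at $Q_0=I$, Algorithm 1 satisfies $Q_1=Q_3=\cdots\ne Q_2=Q_4=\cdots$. It also fails to converge after any sufficiently small perturbation of $(A,R,T)$.*

*Proof.* For every $Q$ we have $G(Q)=\delta T$, with $\delta=\operatorname{Tr}\Psi=r/(1+\operatorname{Tr}T\Phi)$. Write
$$G(Q)^{-1}=z\operatorname{diag}(a^{-1}I_r,\,I_{t-r}),\qquad z=\frac t{g\delta}.$$
By (5), $\mathcal J(Q)=\operatorname{diag}(q_1I_r,q_2I_{t-r})$, where
$$q_2=\Big(1-\frac{(1-1/a)z}{c}\Big)^+,\qquad q_1\ge1.\tag{12}$$
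Note that $a>2$. So $z\ge2c$ produces $\hat Q:=\operatorname{diag}(cI_r,0)$, while $z\le c/2$ produces $q_2\ge1/2$.

Now let the input be $Q=\operatorname{diag}(q_1I_r,q_2I_{t-r})$. The identity $\delta+\operatorname{Tr}G\Phi=r$ says that $z$ is the root of the strictly decreasing function
$$e(z)=\frac c{gz}+\frac{(c-1)q_2}{z+q_2}-\frac z{z+aq_1}.\tag{13}$$
If $q_1\ge1$ and $q_2\ge1/2$, then
$$e(2c)>\frac{c-1}{4c+1}-\frac{2c}a\ge0 .$$
Hence $z>2c$, and the next iterate is $\hat Q$. If $Q=\hat Q$, then
$$e(c/2)=\frac2g-\frac1{1+2a}\le0 .$$
Hence $z\le c/2$, and the next iterate has $q_1\ge1$ and $q_2\ge1/2$. Starting from $I$, the algorithm therefore alternates between $\hat Q$ and $\mathcal J(\hat Q)\ne\hat Q$.

The inequality $z>2c$ is strict, so by continuity $\mathcal J^2$ is constantly equal to $\hat Q$ near $\hat Q$. Thus there is a closed neighborhood $\mathscr U$ of $\hat Q$ in $\mathscr Q$ such that
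$$\mathcal J(I)\in\operatorname{int}\mathscr U,\qquad\mathcal J^2(\mathscr U)\subset\operatorname{int}\mathscr U,\qquad\mathcal J(\mathscr U)\cap\mathscr U=\emptyset,$$
with interiors taken relative to $\mathscr Q$. By continuity and compactness, these three properties survive small perturbations of the channel. They confine the odd iterates to $\mathscr U$ and the later even iterates to the disjoint compact set $\mathcal J(\mathscr U)$. ∎

The load of these channels is $t/r$, which can be arbitrarily close to $1$. Combining the two theorems gives an exact characterization.

**Corollary 2.** *Fix $t$ and $r$, and let $R=I$. Algorithm 1 converges for all transmit correlations, lines of sight, powers and starting points if and only if $t\le r$.*

*Remark 3 – Correlated receivers.* The inequality $t\le r$ is not enough when the receiver is correlated. For $R=\operatorname{diag}(I_{r_0},0)$ with $r_0<t$, the proof above applies with $r_0$ in place of $r$. The perturbation argument then gives nonconvergent examples with $R\succ0$, for any $t\ge2$ and any $r$.

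## VI. A Single-Loop Waterfilling Algorithm

In class Z, Proposition 1 shows that Algorithm 1 alternates exact best responses in a zero-sum game with payoff $V(Q,\Psi)$. To remove the oscillation, we replace the exact response of $\Psi$ by one relaxed step, whose length is set by the current load.

> **Algorithm 2: Single-loop waterfilling.** Set $\Sigma_0=I$. For $k=0,1,\dots$, put $\Psi_k=\Sigma_k^{-1}$ and compute
> $$G_k=\tilde\eta(\Psi_k),\qquad Q_k=[-G_k^{-1}]_{\mathscr Q},\qquad\beta_k=\beta(\Psi_k),$$
> $$\Sigma_{k+1}=\frac{\beta_k\Sigma_k+I+\eta(\Theta(Q_k,G_k))}{1+\beta_k}.$$

Each $\Sigma_k$ has the form $I+\sum_ls_lR_l$ with $s_l\ge0$. Let $\bar\beta$ be an upper bound on all $\beta_k$. One may always take $\bar\beta=t$, or use Lemma 3(b) when it applies. Let $\rho=\max_{Q\in\mathscr Q}\|\eta(Q)\|$ be the peak receive signal-to-noise ratio, and put $v_k=V(Q_k,\Psi_k)$.

**Theorem 3.** *For every channel of class Z, Algorithm 2 satisfies $f(Q_k)\le C\le v_{k+1}\le v_k$ and*
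$$C-f(Q_k)\le\frac{(1-\theta)^k}{\theta}\,(v_0-C),\qquad \theta=\frac1{(1+\bar\beta)(1+\rho)(2+\log(1+\rho))}.$$
*In particular, $Q_k\to Q^\star$ geometrically.*

*Proof.* Since $v_k=\max_QV(Q,\Psi_k)$, Proposition 1 gives $v_k\ge C$. Put $m=1/(1+\rho)$. By induction, $mI\preceq\Psi_k\preceq I$. Fix $k$, let $\gamma=1/(1+\beta_k)$, and let $E$ be the matrix (6) for $(Q_k,\Psi_k)$. We compare the descent of $v_k$ with the gap $v_k-f(Q_k)$.

*Descent.* Let $Y=\Psi_k^{-1/2}\Psi_{k+1}\Psi_k^{-1/2}$. The update rule says that $Y^{-1}=I+\gamma E$. Lemma 2(c) and Lemma 3(a) give
$$v_{k+1}-v_k\le\operatorname{Tr}[E(Y-I)]+(1+\beta_k)\operatorname{Tr}b(Y)=-\gamma^{-1}\operatorname{Tr}b(I+\gamma E).$$
In the notation of Proposition 1, $E=\mathcal E^*(X)+\Psi_k-I$ with $0\preceq X\preceq I$. Hence $-I\prec E\preceq\beta_kI$, and the spectrum of $\gamma E$ lies in $(-1,1]$. On this interval, (4) gives $b(1+x)\ge x^2/4$. Therefore
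$$v_k-v_{k+1}\ge\frac\gamma4\|E\|_F^2.\tag{14}$$

*Gap.* Apply (7) with $\Psi'=\Psi(Q_k)$, and now let $Y=\Psi_k^{-1/2}\Psi'\Psi_k^{-1/2}$. By (3), $\Psi'\succeq mI$, so $Y\succeq mI$.

For $y\ge0$ we have $b(e^y)\ge y^2/2$. For $y<0$, the inequality $e^{-|y|}\ge(2-|y|)/(2+|y|)$ gives $b(e^y)\ge y^2/(2+|y|)$. With $\omega=2+\log(1+\rho)$, it follows that $\operatorname{Tr}b(Y)\ge\|\log Y\|_F^2/\omega$. Hence
$$f(Q_k)-v_k\ge\frac m\omega\|\log Y\|_F^2-\|E\|_F\|\log Y\|_F\ge-\frac\omega{4m}\|E\|_F^2.\tag{15}$$

Combining (14) and (15) gives
$$v_k-v_{k+1}\ge\theta\,(v_k-f(Q_k))\ge\theta\,(v_k-C).$$
So $v_k-C\le(1-\theta)^k(v_0-C)$. The same inequality gives
$$C-f(Q_k)\le v_k-f(Q_k)\le\frac{v_k-v_{k+1}}\theta\le\frac{v_k-C}\theta .$$
Convergence of $Q_k$ follows from the last assertion of Proposition 1. ∎

*Remark 4 – Nature of the algorithm.* The update is a Bregman gradient step on $\max_QV(Q,\cdot)$, in the sense of relative smoothness [16], [17]. What is new is the smoothness constant $1+\beta_k$, supplied by Lemmas 2 and 3. The algorithm never solves (1) and needs no line search. By (15), $\omega\|E\|_F^2/(4m)$ is a computable bound on the optimality gap.

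## VII. Numerical Examples

Both examples hold for every $n\ge1$ and can be checked by hand.

*Example 1 – Oscillation at moderate parameters.* The constants in Theorem 2 are conservative. In its model take $t=2n$, $r=n$, $a=10$ and $g=24$. The transmit eigenvalue spread is 10 dB, and the receive signal-to-noise ratio at $Q=I$ is about 21 dB.

By (12), the weak modes are switched off when $z\ge20/9$. By (13), $n$ plays no role, and:

- at $(q_1,q_2)=(1,1)$, $e(20/9)=\frac3{80}+\frac9{29}-\frac2{11}>0$, so the next iterate is $(2,0)$;
- at $(2,0)$, the root is $z=4/3$, so the next iterate is $(8/5,2/5)$;
- at $(8/5,2/5)$, $e(20/9)=\frac3{80}+\frac9{59}-\frac5{41}>0$, so the next iterate is $(2,0)$.

Algorithm 1 thus alternates forever between $(2,0)$ and $(8/5,2/5)$. Algorithm 2 converges on this channel, with $\beta_k=2$ throughout.

*Example 2 – Loss of multiplexing gain.* The failure can cost an unbounded amount of rate. Take $K=1$, $L=2$, $A=0$, $t=P_1=12n$ and $r=3n$. Let $R_1,R_2$ be the projections onto disjoint groups of $r_1=2n$ and $r_2=n$ receive antennas. Let $T_1,T_2$ be $g/(6n)$ times the projections onto the two halves of the transmit array, with $g\ge12$.

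For $Q=\operatorname{diag}(q_1I,q_2I)$ we have $G^{-1}=\operatorname{diag}(z_1I,z_2I)$, and (1) reads
$$\frac1{gz_l}+\frac{q_l}{z_l+q_l}=\frac1{c_l},\qquad c_1=3,\quad c_2=6 .$$
Equivalently, $z_l=(c_l-1)q_l+(c_l/g)(1+q_l/z_l)$. Therefore
$$(c_l-1)q_l<z_l<(c_l-1)q_l+1.$$
Waterfilling gives all the power to the less noisy half when $|z_1-z_2|\ge2$. The iterates are thus $(1,1),(2,0),(0,2),(2,0),\dots$

When only cluster $l$ is active, take $\Psi=(1+2g)^{-1}I$ on its receive antennas and $\Psi=I$ elsewhere. Proposition 1 and the bound $\ell(Q,G)\le\operatorname{Tr}QG$ give $f\le r_l\log(1+2g)$. At the starting point,
$$f(I)\ge\log\det\Sigma=\sum_lr_l\log(gz_l/c_l)\ge3n\log(2g/3).$$
As $g\to\infty$, every iterate after the starting point loses at least one third of the multiplexing gain of the uniform allocation. The even iterates lose at least two thirds.

## VIII. Conclusions

We have resolved the convergence question for the iterative waterfilling algorithm that maximizes the deterministic equivalent of the ergodic MIMO mutual information. The analysis uses the optimality conditions of waterfilling and bounds the effect of fading in a log-determinant divergence. The algorithm converges globally when the load is at most one, and it can oscillate at loads arbitrarily close to one from above. For zero-mean channels, a single-loop modification converges geometrically at all loads.

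The threshold is exact as a condition on the load, although individual channels above it may still converge. The rate (11) and Algorithm 2 are established for zero-mean channels only, and their extension to channels with a line of sight remains open.
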